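\documentclass[onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Exact optical realization of many-boson tunneling dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the tunneling of any number of interacting bosons in a double well can be reproduced by paraxial light in a linear, axially invariant fiber. For any repulsion up to the fermionization limit and any finite set of many-body bound states, there is an index profile in which the powers in prescribed regions equal the many-body probabilities, at all distances and for all superpositions of these states. Four cores suffice to display the well population and the pair probability of $N$ bosons. If a known uniform background is allowed, a weakly distorted parabolic fiber of size polynomial in the number of states can be used. Lower bounds on the number of modes and of transverse dimensions are also derived.
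\end{abstract}

\maketitle

\section{Introduction}

Because paraxial light obeys a Schr\"odinger equation, optical waveguides can display coherent quantum evolution as a stationary pattern in space \cite{reviews}. The analogy was first used for single particles and has since reached interacting pairs, whose Bloch oscillations and correlated tunneling have been observed in waveguide lattices \cite{pairs}. A demanding test is offered by a few bosons in a double well. With growing repulsion, their Rabi oscillations give way to slow correlated tunneling and finally to the multiband motion of a fermionized gas. For three or more bosons the crossover also involves level crossings with higher bands, which do not occur for a pair \cite{Zollner}.

Longhi \cite{Longhi} showed that a four-core fiber realizes this crossover for \emph{two} bosons. Each transverse coordinate of the fiber represents one particle, so there is no room for a third. Later and parallel proposals gain particles by restricting the physics. Garc\'ia-March \emph{et al.} \cite{GM} mapped \emph{three} atoms onto a graded-index fiber by separating the center of mass, which is possible in a harmonic trap but not in a double well. Any number of bosons can be mapped onto a waveguide lattice \cite{Fock} or onto a mode group of an aberrated cavity \cite{Ince}, but these mappings concern the two-site Bose--Hubbard model, which misses fermionization. General linear devices can implement a prescribed unitary at their output \cite{unitary}, using a structure that varies along the axis. For uniform structures, a recent design method prescribes one eigenstate of a lattice and leaves the case of several open \cite{SHAPE}.

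In this article the restrictions on particle number, trap and interaction are removed together. It is shown that the $N$-boson dynamics on any finite set of bound states is realized \emph{exactly} by an axially invariant fiber. Neither a two-mode approximation for the atoms nor a tight-binding approximation for the light is made. The proof builds on Colin de Verdi\`ere's method of prescribing finitely many eigenvalues by perturbing a degenerate level \cite{CdV}, and on Naimark's dilation of a measurement \cite{Naimark}. The new steps are to prescribe, together with the eigenvalues, all overlaps of the modes on the detectors, and to find fibers in which this can be done, one of them at polynomial cost. Section II formulates the analogy and states the results. Section III applies them to tunneling, proves them by an exact coupled-mode analysis, and derives lower bounds. Section IV discusses their scope.

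\section{Quantum-optical analogy}

As in Ref.~\cite{Longhi}, light is described by the scalar paraxial equation, written here as
\begin{equation}
i\partial_z\psi=\left[-\tfrac12\nabla^2+V(x,y)\right]\psi .
\label{parax}
\end{equation}
Transverse lengths are in units of an arbitrary $r_0$, and $z$ is in units of $k_0n_sr_0^2$, where $k_0$ is the vacuum wave number and $n_s$ a reference index. The refractive index is $n_s-V/(n_sk_0^2r_0^2)$. Thus any bounded real $V$ describes a lossless, weakly guiding structure when $r_0$ is large. The word ``exact'' always refers to Eq.~(\ref{parax}).

The bosons have the Hamiltonian
\begin{equation}
H=\sum_{i=1}^N\left[-\tfrac12\partial_{x_i}^2+V_w(x_i)\right]
+\sum_{i<j}\left[V_{int}(|x_i-x_j|)+g\,\delta(x_i-x_j)\right],
\end{equation}
where $V_w$ and $V_{int}$ are real, locally bounded and bounded below, and $0\le g\le\infty$. Let $\Psi_1,\dots,\Psi_D$ be any real orthonormal bosonic bound states, and let $E={\rm diag}(E_1,\dots,E_D)$ contain their energies. We choose the zero and the unit of energy so that $\|E\|\le1$, and measure time in the inverse unit. Norms of matrices and maps are operator norms, and norms of functions are $L^2$ norms unless marked otherwise.

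A position measurement with $K\ge2$ outcomes divides $\mathbb R^N$ into regions $\mathcal X_1,\dots,\mathcal X_K$. Here a region is a measurable set with nonempty interior. For the normalized initial state $\sum_ac_a\Psi_a$, outcome $k$ has probability
\begin{equation}
P_k(t)=c^\dagger e^{iEt}G_ke^{-iEt}c,\qquad (G_k)_{ab}=\int_{\mathcal X_k}\Psi_a\Psi_b .
\end{equation}
Let the transverse plane likewise be divided into detector regions $\Omega_1,\dots,\Omega_K$. We say that a fiber \emph{realizes} $(E,G)$ at the rate $s>0$ if it has real guided modes $u_1,\dots,u_D$ such that, for some constant $\beta$,
\begin{equation}
\left(-\tfrac12\nabla^2+V\right)u_a=(\beta+sE_a)u_a,\qquad \int_{\Omega_k}u_au_b=(G_k)_{ab}.
\label{real}
\end{equation}
Launching the beam $\sum_ac_au_a$ then gives
\begin{equation}
\int_{\Omega_k}|\psi(x,y,z)|^2\,dx\,dy=P_k(sz)\qquad\text{for all }k,\ c\text{ and }z .
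\label{main}
\end{equation}

Only one property of the bosons will be needed: the real symmetric matrices $G_k$ satisfy
\begin{equation}
\sum_kG_k=1,\qquad G_k\ge\gamma\quad\text{for some }\gamma>0 .
\label{povm}
\end{equation}
To see the strict positivity, suppose that $\sum_ac_a\Psi_a$ vanishes on $\mathcal X_k$. It then vanishes on a ball inside one of the connected sectors in which the particles have a definite order. Since $H$ is local there, $\sum_ac_aE_a^j\Psi_a$ vanishes on the ball for every $j\ge0$, and hence so does each energy component. By unique continuation, an eigenfunction in a locally bounded potential that vanishes on a ball vanishes throughout a connected open domain \cite{RS}. Each component is therefore zero in the sector, and by Bose symmetry everywhere. So $c=0$.

The main results hold for any real diagonal $E$ with $\|E\|\le1$ and any real symmetric $G_k$ obeying Eq.~(\ref{povm}).

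\medskip
\noindent\textbf{Result A (multicore fiber).} \emph{For any division of the plane into regions $\Omega_1,\dots,\Omega_K$, there is a smooth, compactly supported real $V$ that realizes $(E,G)$ at some rate $s>0$.}

\medskip
The light in this fiber is carried by $K$ multimode cores, one in each region. Unique continuation applies to the optical modes too, so Eq.~(\ref{povm}) is also necessary. Result A thus characterizes the data that a fiber can realize. The second result bounds the resources. Put
\begin{equation}
b^2=2D\ln3+4\ln\frac{30\sqrt K}{\gamma},\qquad n=\left\lceil\left(\frac{180Kb}{\gamma}\right)^2\right\rceil .
\label{size}
\end{equation}

\noindent\textbf{Result B (graded-index fiber).} \emph{Let $\Omega_k$ be the double sector in which the polar angle, modulo $\pi$, is within $\pi/(2K)$ of $\pi k/K$, and let $M=n+1$. Then $(E,G)$ is realized at the rate $s=(12M)^{-3}$ by}
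\begin{equation}
V=\tfrac12\min(r^2,16M)+W(x,y),\qquad r^2=x^2+y^2,
\end{equation}
\emph{where $W$ is $e^{-r^2}$ times a polynomial of degree at most $2n$, and $|W|\le M^{-3/2}/96$.}

\medskip
For a high barrier $\gamma$ can be very small. The dependence on it is removed by applying Result B to the matrices $(1-\eta)G_k+\eta/K$, with $0<\eta<1$. The detectors then read exactly $(1-\eta)P_k(sz)+\eta/K$, which determines $P_k$, and
\begin{equation}
M=O\!\left(K^4\eta^{-2}\left[D+\ln(K/\eta)\right]\right)
\label{cost}
\end{equation}
with an absolute constant. For fixed $\eta$, the core radius, the depth of $V$ and the fiber length per unit time are polynomial in $D$ and $K$. These bounds have no further dependence on $N$, on the trap or on the interaction.

\section{Tunneling dynamics}

\emph{Observables.} The usual indicators of the tunneling regime are the right-well population $p_R={\rm Prob}(x_1>0)$ and the pair probability $p_2={\rm Prob}(x_1x_2>0)$ \cite{Zollner}. Define four regions $\mathcal X_k$ by the signs of $x_1$ and $x_2$, and take the corresponding quadrants as the $\Omega_k$. Result A gives a four-core fiber in which $p_R$ is the power in quadrants I and IV, and $p_2$ is the power in quadrants I and III. This is the readout of Ref.~\cite{Longhi}, now valid for every $N$. With a finer grid, the intensity reproduces the two-body density pixel by pixel. If instead the outcome is the number of bosons on the right, $N+1$ cores display the full counting statistics.

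A single fiber can also cover the crossover. Take any finite list of interaction strengths, from $g=0$ to $g=\infty$, and form the direct sums of their matrices $E$ and $G_k$. These again obey Eq.~(\ref{povm}), and the input beam now selects the interaction strength.

Finally, suppose that an initial state has weight $\mu^2<1$ outside the chosen $D$ states. Its trace distance from its normalized projection is $\mu$, and this distance is conserved. Launching the projection therefore reproduces all $P_k$ to within $\mu$, uniformly in time. For a confining trap, $\mu\to0$ as more levels are included.

\medskip
\emph{Exact coupled-mode theory.} Both results follow from one construction. Let $L_0=-\frac12\nabla^2+V_0-\beta$ describe a reference fiber, and let $\phi_1,\dots,\phi_M$ be real orthonormal functions in its domain. Write $\Phi d=\sum_jd_j\phi_j$, so that $\Phi^TW\Phi$ is the matrix with entries $\int\phi_iW\phi_j$. Let $\Theta_k$ be the indicator function of $\Omega_k$, and put $\epsilon=\gamma/30$. We make three assumptions.

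(i) \emph{The $\phi_j$ form an isolated, nearly degenerate multiplet.} The number $\delta=\|L_0\Phi\|$ is at most $s$, and the spectral subspace of $L_0$ for $(-\frac34,\frac34)$ has dimension at most $M$.

(ii) \emph{All couplings are adjustable.} There is a linear map from real symmetric $M\times M$ matrices $A$ to real functions $W_A$ such that $\Phi^TW_A\Phi=A$ and $\|W_A\|_\infty\le\Lambda\|A\|$. Necessarily $\Lambda\ge1$.

(iii) \emph{Each detector holds $D$ modes.} There are a set $C$, possibly empty, and real $M\times D$ matrices $Z_k$ with $Z_k^TZ_k=1$, with the following properties. Every beam $\Phi d$ has at most the fraction $\epsilon$ of its power in $C$. Every beam $\Phi Z_kc$ has at most the fraction $\epsilon^2/K$ outside $\Omega_k\cup C$.

We claim that if
\begin{equation}
s\le\min\left\{\frac1{48\Lambda^2},\frac{\gamma}{24\Lambda}\right\},
\label{rate}
\end{equation}
then $V_0+W_A$ realizes $(E,G)$ at the rate $s$ for some $A$ with $\|A\|\le3s$.

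The first step controls the true modes of $L_A=L_0+W_A$ for $\|A\|\le3s$. With $\omega=4\Lambda s\le1/12$, we have $\|W_A\|_\infty\le\omega$ and $\|L_A\Phi\|\le\omega$. By the second inequality, the spectral subspace of $L_A$ for $[-\omega,\omega]$ has dimension at least $M$. Nonzero vectors in its spectral subspace for $(-\frac12,\frac12)$ obey $\|L_0\psi\|<\frac34\|\psi\|$, so by (i) that subspace has dimension at most $M$. The two subspaces therefore coincide. Their projector $\mathcal P$ is real, and it is continuous in $A$, being a resolvent integral over the circle of radius $\frac14$.

Put $\chi=(1-\mathcal P)\Phi$. The spectral gap gives $\|\chi\|\le2\omega$, so $T=(1-\chi^T\chi)^{1/2}$ satisfies $0\le1-T\le4\omega^2$. The map $\Phi_A=\mathcal P\Phi T^{-1}$ is an isometry onto the range of $\mathcal P$, and $\Phi=\Phi_AT+\chi$. Hence
\begin{equation}
L_A\Phi_A=\Phi_A\tilde A,\qquad \|\Phi_A-\Phi\|\le4\omega^2+2\omega\le3\omega ,
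\label{cme}
\end{equation}
where $\tilde A$ is real, symmetric and continuous in $A$, with $\|\tilde A\|\le\omega$. In the basis $\Phi_A$, the coupled-mode equations $i\partial_zd=\tilde Ad$ hold without approximation. To estimate $\tilde A$, write $\Phi^TL_A\Phi$ in two ways:
\[
A+\Phi^TL_0\Phi=T\tilde AT+\chi^TL_A\Phi .
\]
It follows that
\begin{equation}
\|\tilde A-A\|\le\delta+2\omega^2+8\omega^3\le\delta+3\omega^2\le2s .
\label{errA}
\end{equation}

The second step encodes a measurement approximately. Let $\mathcal B$ be the compact convex set of lists $B=(B_1,\dots,B_K)$ of real positive semidefinite $D\times D$ matrices with sum $1$. Following Naimark's construction, set
\begin{equation}
Y_0=\sum_kZ_kB_k^{1/2},\qquad Y(B)=Y_0\,(Y_0^TY_0)^{-1/2}.
\end{equation}
For a unit vector $c$, let $\psi_k=\Phi Z_kB_k^{1/2}c$ and $\psi=\sum_k\psi_k=\Phi Y_0c$. The numbers $b_k=\|\psi_k\|^2=c^\dagger B_kc$ add up to one. Let $\psi^\circ$ equal $\psi_k$ on $\Omega_k\setminus C$ and vanish on $C$. By (iii), its power in $\Omega_k$ lies between $(1-\epsilon-\epsilon^2)b_k$ and $b_k$. Outside $C$, the norm of $\psi-\psi^\circ$ is at most $\epsilon K^{-1/2}\sum_k\sqrt{b_k}\le\epsilon$. Thus $(1-\epsilon)\|\psi\|^2\le(1+\epsilon)^2$, and the power of $\psi$ in $C$ is at most $2\epsilon$.

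Adding these errors, the power of $\psi$ in $\Omega_k$ is within $5\epsilon$ of $b_k$, and its total power is within $5\epsilon$ of one. In particular $\|Y_0^TY_0-1\|\le5\epsilon$. So $Y(B)$ is a well-defined isometry, continuous in $B$, with $\|Y-Y_0\|\le3\epsilon$. Replacing $Y_0$ by $Y$ changes each power by at most $6\epsilon+9\epsilon^2\le7\epsilon$, which gives
\begin{equation}
\|Y^T\Phi^T\Theta_k\Phi Y-B_k\|\le12\epsilon .
\label{errY}
\end{equation}
The overlaps of the true modes are $\Gamma_k=Y^T\Phi_A^T\Theta_k\Phi_AY$. They add up to $1$. Since $\Phi$ and $\Phi_A$ are isometries and $|\Theta_k-\frac12|=\frac12$, Eqs.~(\ref{rate}), (\ref{cme}) and (\ref{errY}) yield
\begin{equation}
\|\Gamma_k-B_k\|\le12\epsilon+3\omega\le\gamma .
\label{errB}
\end{equation}

The third step removes both errors at once. Consider the continuous map
\begin{equation}
A\mapsto sYEY^T+A-\tilde A,\qquad B_k\mapsto G_k+B_k-\Gamma_k ,
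\label{map}
\end{equation}
with $Y=Y(B)$. By Eq.~(\ref{errA}) the new $A$ has norm at most $3s$. By Eqs.~(\ref{povm}) and (\ref{errB}) the new $B_k$ are positive semidefinite and add up to $1$. The map therefore sends the finite-dimensional compact convex set $\{\|A\|\le3s\}\times\mathcal B$ into itself, and it has a fixed point by Brouwer's theorem. At that point $\tilde A=sYEY^T$ and $\Gamma_k=G_k$. Hence $L_A\Phi_AY=s\Phi_AYE$, and the $D$ columns of $\Phi_AY$ satisfy Eq.~(\ref{real}). This proves the claim.

Omitting the third step leaves a design in closed form. Take $Y=Y(G)$ and $A=sYEY^T$, and launch $\Phi Yc$. By Eqs.~(\ref{cme}) and (\ref{errA}), the field stays within $6\omega+(\delta+3\omega^2)z$ of $e^{-i\beta z}\Phi Ye^{-isEz}c$. The powers therefore differ from $P_k(t)$, with $t=sz$, by at most
\begin{equation}
12\epsilon+24\Lambda s+\left(\delta/s+48\Lambda^2s\right)t .
\label{closed}
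\end{equation}
Since $\gamma$ in Eq.~(\ref{povm}) may be decreased at will, this bound can be made small on any time interval by decreasing $\epsilon$, $s$ and $\delta$, in that order.

It remains to find reference fibers. In both cases (ii) is obtained as follows. Put $\rho_A=\sum_{ij}A_{ij}\phi_i\phi_j$ and, for a weight $\zeta\ge0$, define $\mathcal R(A)=\Phi^T\zeta\rho_A\Phi$. The map $\mathcal R$ is self-adjoint for the trace inner product, and ${\rm tr}[A\mathcal R(A)]=\int\zeta\rho_A^2$. If this integral is positive for every symmetric $A\ne0$, then $\mathcal R$ is invertible and we can take
\begin{equation}
W_A=\zeta\,\rho_{\mathcal R^{-1}(A)} .
\label{WA}
\end{equation}

\medskip
\emph{Multicore fiber: proof of Result A.} Let $M=KD$. Choose distinct angles $\theta_j\in(0,\pi/2)$ and set $(p_j,q_j)=\kappa(\cos\theta_j,\sin\theta_j)$, with $\kappa>0$. Assign $D$ of the indices to each detector, and let $(X_j,Y_j)$ be a fixed interior point of that detector, the same for its $D$ indices. Define
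\begin{equation}
e_j=\sqrt\kappa\,e^{-p_j(x-X_j)},\qquad Q_{ij}=\frac{e_ie_j}{p_i+p_j},\qquad f=(1+Q)^{-1}e,\qquad v=-2\sum_jp_jf_j^2 .
\end{equation}
This is the reflectionless potential of Kay and Moses \cite{KM}. It is smooth and decays exponentially. The operator $-\frac12\partial_x^2+v$ has spectrum $\{-p_j^2/2\}\cup[0,\infty)$, and the $f_j$ are its orthonormal bound states. Construct $\bar v(y)$ and $\bar f_j(y)$ in the same way from $q_j$ and $Y_j$.

The potential $v(x)+\bar v(y)$ has the eigenvalues $-(p_i^2+q_j^2)/2$, and its continuum starts at $-\frac12\max_j\{p_j^2,q_j^2\}$. The level $\beta=-\kappa^2/2$ is therefore isolated and exactly $M$-fold degenerate, with modes $\phi_j=f_j(x)\bar f_j(y)$. Its distance from the rest of the spectrum is proportional to $\kappa^2$.

To check (iii), note that $Q'=-ee^T$, so $\int_{-\infty}^xff^T=[1+Q(x)]^{-1}$. The Cauchy matrix $1/(\cos\theta_i+\cos\theta_j)$ is positive definite, and its extreme eigenvalues $\lambda_-$ and $\lambda_+$ do not depend on $\kappa$. Since inversion reverses inequalities between positive matrices,
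\begin{equation}
\frac1{1+\lambda_+e^{-2p_j(x-X_j)}}\le\int_{-\infty}^xf_j^2\le\frac1{1+\lambda_-e^{-2p_j(x-X_j)}} .
\end{equation}
The same argument applies to $\bar f_j$, so $\phi_j^2$ concentrates at $(X_j,Y_j)$ as $\kappa\to\infty$. Let $C$ be empty and let $Z_k$ select the indices assigned to $\Omega_k$. We fix $\kappa$ so large that (iii) holds and the spectral gap exceeds one.

To check (ii), note that $f_j/e_j\to1$ as $x\to+\infty$, and similarly for $\bar f_j$. Along a ray into the first quadrant, $\phi_i\phi_j$ is thus asymptotic to a nonzero multiple of $\exp[-(p_i+p_j)x-(q_i+q_j)y]$. The vectors $(p_i+p_j,q_i+q_j)$ with $i\le j$ are all different, because a chord of a quarter circle is determined by its midpoint (a device familiar from Ref.~\cite{Zygmund}). On a generic ray the products therefore decay at different rates, so they are linearly independent. They are also real analytic. Hence $\int\zeta\rho_A^2>0$ for $A\neq0$ and any nonzero, smooth, compactly supported $\zeta\ge0$. Equation~(\ref{WA}) gives (ii) with a finite $\Lambda$, and we fix $s$ by Eq.~(\ref{rate}).

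Finally, let $V_0$ be $v+\bar v$ times a smooth, compactly supported cutoff that takes values in $[0,1]$ and equals one on a large disk. As the disk grows, $\delta\to0$. Because $v+\bar v\le0$, the cutoff cannot lower any min-max value. The finitely many eigenvalues below $\beta$ rise by amounts that tend to zero, as is seen by using the original modes as trial functions. Thus (i) holds for a large enough disk, and Result A is proved.

With the four points $(\pm a,\pm a)$, both $v$ and $\bar v$ are concentrated near $\pm a$. One recovers the four-core layout of Ref.~\cite{Longhi}, with $W_A$ in place of the interaction ridge.

\medskip
\emph{Graded-index fiber: proof of Result B.} Let $h_j$ be the normalized Hermite functions. Take $V_0=\frac12\min(r^2,16M)$, $\beta=M=n+1$, and the mode group $\phi_j=h_j(x)h_{n-j}(y)$, indexed by $0\le j\le n$. We shall use Mehler's formula \cite{Szego},
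\begin{equation}
\sum_{j\ge0}\tau^jh_j(x)^2=\frac{1}{\sqrt{\pi(1-\tau^2)}}\exp\left(-\frac{1-\tau}{1+\tau}x^2\right),\qquad0<\tau<1 .
\label{mehler}
\end{equation}

We begin with (i). Setting $\tau=\frac13$ in both variables gives $\sum_j\phi_j^2\le3^n\frac{9}{8\pi}e^{-r^2/2}$. Therefore
\[
\delta^2\le\int\left(\tfrac12r^2-V_0\right)^2\sum_j\phi_j^2\le\tfrac92\,3^ne^{-8M}\le(12M)^{-6},
\]
where the last step uses $M>10^4$. Since $V_0\le r^2/2$, each min-max value is at most the corresponding level of the full oscillator. For a lower bound, let $\vartheta(r)$ rise linearly from $0$ at $r=2\sqrt M$ to $\pi/2$ at $r=4\sqrt M$, and be constant elsewhere. The localization formula \cite{IMS} states that the energy of $\psi$ is the sum of the energies of $\psi\cos\vartheta$ and $\psi\sin\vartheta$, minus $\frac12\int|\nabla\vartheta|^2|\psi|^2$. The first function sees the full oscillator, the second sees $V_0\ge2M$, and $\frac12|\nabla\vartheta|^2\le\frac14$. The min-max value corresponding to an oscillator level $\lambda$ is thus at least $\min(\lambda,2M)-\frac14$. The oscillator levels are integers and the level $M$ has multiplicity $M$, so (i) follows.

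For (ii) we take $\zeta=1$ and prove that
\begin{equation}
\int\rho_A^2\ge\frac{{\rm tr}A^2}{2\pi(2n+1)} .
\label{key}
\end{equation}
Regard $\Xi=\sum_{ij}A_{ij}\phi_i({\bf r}_1)\phi_j({\bf r}_2)$ as a symmetric state of two planar oscillators with $n$ quanta each. Then $\|\Xi\|^2={\rm tr}A^2$ and $\rho_A({\bf r})=\Xi({\bf r},{\bf r})$. Expand $\Xi$ in Laguerre--Gauss functions of $({\bf r}_1-{\bf r}_2)/\sqrt2$. Only those of zero angular momentum are nonzero at the origin, where they all have modulus $\pi^{-1/2}$. Their coefficients are functions of $({\bf r}_1+{\bf r}_2)/\sqrt2$ with different numbers of quanta, and so are orthogonal. Hence
\begin{equation}
\int\rho_A^2=\frac{\|\Pi\,\Xi\|^2}{2\pi},
\end{equation}
where $\Pi$ projects onto zero relative angular momentum.

Let $\hat a_i$ and $\hat b_i$ annihilate the right and left circular quanta of oscillator $i$. The operator $S_+=\hat a_1^\dagger\hat a_2-\hat b_1^\dagger\hat b_2$ and its adjoint generate a spin, whose component $S_z$ is half the difference between the numbers of quanta of the two oscillators. Half the total angular momentum, denoted by $m$, commutes with this spin. Substituting the relative operators $(\hat a_1-\hat a_2)/\sqrt2$ and $(\hat b_1-\hat b_2)/\sqrt2$ shows that the relative angular momentum equals $m-S_x$.

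On states with $2n$ quanta, $m$ is an integer and the spin is the sum of two Schwinger spins of lengths $(n\pm m)/2$. Each total spin $\ell=|m|,\dots,n$ thus occurs once for given $m$. Denote its $S_z=0$ state by $|\ell;m\rangle$. These states form an orthonormal basis of the states with $n$ quanta per oscillator. Exchange of the oscillators is the rotation $e^{i\pi(m-S_x)}$, which multiplies $|\ell;m\rangle$ by $(-1)^{\ell+m}$. So only even $\ell+m$ occur in $\Xi$. The projector $\Pi$ conserves $\ell$ and $m$ and selects $S_x=m$. The vectors $\Pi|\ell;m\rangle$ are therefore orthogonal, and their norms are Wigner rotation elements \cite{Edmonds}:
\begin{equation}
\big\|\Pi|\ell;m\rangle\big\|^2=\left[d^{\,\ell}_{m0}(\pi/2)\right]^2=\alpha_{(\ell+m)/2}\,\alpha_{(\ell-m)/2},\qquad\alpha_j=4^{-j}\binom{2j}{j}.
\end{equation}
Induction gives $\alpha_j\ge(4j+1)^{-1/2}$. The product is thus at least $1/(2\ell+1)\ge1/(2n+1)$, which proves Eq.~(\ref{key}).

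It follows that $\|W_A\|^2={\rm tr}[A\mathcal R^{-1}(A)]\le2\pi(2n+1)\,{\rm tr}A^2$. Moreover, $W_A$ is $e^{-r^2}$ times a polynomial of degree at most $2n$. So $W_A({\bf r}/\sqrt2)$, whose squared norm is $2\|W_A\|^2$, is a combination of oscillator modes of order at most $2n$. By Eq.~(\ref{mehler}) with $\tau=2n/(2n+1)$, the sum of the squares of these modes is at most $e/[\pi(1-\tau^2)]\le n+\frac12$ at every point. The Cauchy--Schwarz inequality gives
\[
\|W_A\|_\infty^2\le2\pi(2n+1)^2\,{\rm tr}A^2\le8\pi M^3\|A\|^2 .
\]
Hence (ii) holds with $\Lambda=6M^{3/2}$. Since $\gamma\ge M^{-1/2}$, the rate $s=(12M)^{-3}$ obeys Eq.~(\ref{rate}), and $3\Lambda s=M^{-3/2}/96$.

For (iii), let $C$ be the disk $r\le Kb$. Let $Z_k$ select the modes $h_{n-j}(x')h_j(y')$ with $j<D$, in axes rotated by $\pi k/K$. These belong to the same mode group. Because $\arcsin(1/K)\le\pi/(2K)$, the strip $|y'|\le b$ lies in $\Omega_k\cup C$. For any combination of these modes, the distribution of $y'$ is a mixture of the $h_j^2$ with $j<D$. By Eq.~(\ref{mehler}) with $\tau=\frac13$, its weight outside the strip is at most $3^De^{-b^2/2}=\epsilon^2/K$.

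The power in $C$ is bounded by Sonin's argument \cite{Szego}. The Hermite equation gives
\[
h_j'(x)^2+(2j+1-x^2)h_j(x)^2=\int_{|x|}^\infty2y\,h_j(y)^2dy\le\sqrt{j+\tfrac12},
\]
where the inequality uses $\int y^2h_j^2=j+\frac12$. Thus $h_j(x)^2\le\sqrt{2/n}$ for $j\ge n/2$ and $|x|\le Kb$. Split any beam of the group into its two orthogonal parts with $j\ge n/2$ and $j<n/2$. Use the distribution of $x$ for the first part and that of $y$ for the second. Each part has at most the fraction $2Kb\sqrt{2/n}$ of its power in $C$. Their sum has at most twice this fraction, which is below $\epsilon$ by Eq.~(\ref{size}). This proves Result B.

\medskip
\emph{Lower bounds in the fermionization limit.} Let $g=\infty$ and $V_{int}=0$, and let $V_w$ be a symmetric double well with at least $N$ bound doublets. Denote the even and odd orbitals of doublet $j$ by $\xi_j^\pm$, and their splitting by $2J_j$. By the Bose--Fermi mapping \cite{Girardeau}, placing one particle in each of the lowest $N$ doublets gives $D=2^N$ exact eigenstates. They describe the tunneling of a gas loaded into one well \cite{Zollner}.

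First, the number of modes must grow exponentially with $N$. Start with the right-localized orbitals $(\xi_j^++\xi_j^-)/\sqrt2$. The probability of finding all bosons on the right is the determinant of the overlaps of the evolved orbitals on $x>0$. It is a trigonometric sum with frequencies $2\sum_j\nu_jJ_j$, where $\nu_j\in\{0,\pm1\}$, and its coefficients are polynomials in the half-line overlaps of the $\xi_j^\pm$. For perfect localization it reduces to $\prod_j\cos^2(J_jt)$, in which all $3^N$ coefficients are nonzero. By continuity they remain nonzero for sufficiently well localized orbitals.

Assume such localization, and assume that the $3^N$ frequencies are distinct, as they are for example when $J_{j+1}\ge3J_j$. The power that a superposition of $M'$ guided modes delivers to any detector contains at most $M'(M'-1)+1$ frequencies. Any exact realization, even of this single initial state and even with a constant background, therefore needs
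\begin{equation}
M'(M'-1)+1\ge3^N .
\end{equation}
This rules out, for every $N\ge2$, the $N+1$ single-mode guides that suffice in the Bose--Hubbard regime \cite{Fock}. It also gives $M'\ge3^{N/2}>D^{0.79}$. Our fibers use $D$ excited modes, and for fixed $K$ and $\eta$ the mode group in Eq.~(\ref{cost}) has size $O(D)$. A cost that grows as a power of $D$ is thus both sufficient and necessary.

Second, Result A fails with only one transverse dimension. Label the $2^N$ states by one Pauli spin per doublet. Up to a constant, $E=-\sum_jJ_j\sigma_j^z$, and the matrix of $p_R$ is
\[
G_R=\frac12+\frac1N\sum_jo_j\sigma_j^x,\qquad o_j=\int_0^\infty\xi_j^+\xi_j^- .
\]
The Wronskian identity makes $J_jo_j$ a nonzero multiple of $\xi_j^+(0)\,\partial_x\xi_j^-(0)$, so $J_jo_j\ne0$. The commutator $[E,G_R]$ is proportional to $\sum_jJ_jo_j\sigma_j^y$, whose eigenvalues are $\sum_j\pm J_jo_j$. Reversing the first sign turns a zero eigenvalue into a nonzero one, so the rank is at least $2^{N-1}$.

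For the modes of a planar guide, on the other hand,
\[
2s(E_a-E_b)\,u_au_b=(u_au_b'-u_a'u_b)' .
\]
Each edge of a detector made of intervals therefore contributes a matrix of rank at most two to $[E,G_R]$. A planar realization of $p_R$ needs at least $2^{N-2}$ edges, and a half-line detector is impossible for $N\ge3$. In a fiber, a half-plane detector works for every $N$.

\section{Conclusions}

The two transverse dimensions of a fiber do not limit it to two particles. For any number of bosons and any repulsion up to fermionization, the tunneling probabilities on a finite set of bound states are exactly the optical powers in a suitable axially invariant fiber. Four cores suffice for $p_R$ and $p_2$, and $N+1$ cores for the counting statistics. With a known background, a graded-index fiber achieves the same at polynomial cost in the number of states.

Some limits should be kept in mind. The two-boson mapping of Ref.~\cite{Longhi} identifies the field with the whole wave function, whereas the present one reproduces finitely many probabilities on finitely many states. The matrices $E$ and $G_k$ are inputs to the design, so no computational advantage is implied. The exact profile is obtained from an existence theorem for the fixed point of Eq.~(\ref{map}), while the closed-form profile carries the error (\ref{closed}). The constants in Result B are worst-case bounds far beyond present fabrication, and no numerical or experimental test is reported. Finding compact profiles for three or four fermionized bosons, where only $8$ or $16$ modes need to be excited, is a natural next problem.

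\end{document}
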